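\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathrm R}}
\def\Rc{{\mathrm{Rc}}}
\def\Rm{{\mathrm{Rm}}}
\def\Vol{{\mathrm{Vol}}}
\def\bR{{\mathbb R}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}

\begin{document}

\title[Worldline Estimates for Ricci Flow]{Worldline Estimates and Conditions to Extend Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a Ricci flow on a closed manifold, the growth of curvature near a point is controlled by an integral along the worldline of that one point. The integrand involves only the scalar curvature at the point and a local average of the negative part of the Ricci tensor. In dimension four we bound the curvature by a power of the distortion of the metric, so the flow continues as long as the metric stays bounded below. Both results strengthen the logarithmic extension criterion of X. Cao and H. Tran by moving the supremum over space outside the time integral.
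\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Consider a solution $g(t)$, $0\le t<T<\infty$, of R. Hamilton's Ricci flow
$$\frac{\partial}{\partial t}g=-2\Rc$$
on a closed connected manifold $M^n$. A point $x\in M$ is \emph{regular} if $|\Rm|$ is bounded on $V\times[0,T)$ for some neighborhood $V$ of $x$, and \emph{singular} otherwise. By \cite{Ham}, the solution extends past $T$ exactly when every point is regular. One would like to know how little is needed to guarantee this. Write
$$Q(t)=\sup_M|\Rm|(\cdot,t),\qquad P(t)=\sup_M|\Rc|(\cdot,t).$$

N. Sesum \cite{Ses} proved that a bound on $P$ is enough, and B. Wang \cite{W2} and F. He \cite{He} weakened this to $\int_0^TP\,dt<\infty$. The main theorem of X. Cao and H. Tran \cite[Theorem 1.1]{CT} asks only that
\begin{equation}\label{CT}
\int_0^T\frac{P(t)}{(\ln(1+Q(t)))^p}\,dt<\infty\quad\text{for some }0\le p\le1.
\end{equation}
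Local estimates under a Ricci bound on a parabolic neighborhood are due to B. Kotschwar, O. Munteanu and J. Wang \cite{KMW} and to R. Buzano and G. Di Matteo \cite{BD1}. Flows with a lower Ricci bound are studied in \cite{W1,Hal}. A bound on the scalar curvature $\RR$ suffices for Type I flows \cite{EMT} and K\"ahler flows \cite{ZZ}, and it excludes Type I singular points \cite{BD2}. After the work \cite{BZ,Sim2}, two recent preprints announce that such a bound suffices in dimension four \cite{OA1} and fails to suffice in high dimensions \cite{OA2}. Our proofs use neither preprint.

In (\ref{CT}) one maximizes over $M$ and then integrates, so the point that contributes may change from moment to moment. We show that the order can be reversed: it is enough to integrate along one worldline $\{x\}\times[0,T)$ at a time. The difficulty is that a region of large curvature might travel toward $x$ through almost flat space. We exclude this by a holonomy argument, based on R. Bamler's structure theory \cite{Bam1,Bam2,Bam3}.

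Fix $k\ge1$ and $Y$ such that $\RR(\cdot,0)\ge-k$ and Perelman's entropy satisfies $\mu(g(0),\tau)\ge-Y$ for $0<\tau\le T+1$. Let $B_t(x,r)$ denote a ball of $g(t)$, and set
$$r(x,t)=\sup\{r\in(0,1]:|\Rm|(\cdot,t)\le r^{-2}\text{ on }B_t(x,r)\},\qquad Q(x,t)=r(x,t)^{-2}.$$
Thus $|\Rm|(x,t)\le Q(x,t)\le\max\{1,Q(t)\}$.

\begin{definition}
Given $A\ge0$ and $L\ge1$, let $B=B_t(x,Lr(x,t))$ and
$$E(x,t)=\RR_+(x,t)+\frac1{\Vol(B)}\int_B\big(|\Rc|-A\RR_+\big)_+\,d\mu_t.$$
\end{definition}

We always have $E(x,t)\le(\sqrt n+1)P(t)$. For $A\ge1$ the integrand is at most twice the sum of the absolute values of the negative Ricci eigenvalues. Our first theorem holds in every dimension.

\begin{theorem}\label{mt1}
For each $A\ge0$ there are $L$ and $C$, depending only on $n,T,k,Y,A$, such that for all $x\in M$ and $T/2\le t_1\le t_2<T$,
$$\ln Q(x,t_2)\le\ln Q(x,t_1)+C+C\int_{t_1}^{t_2}E(x,t)\,dt.$$
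\end{theorem}

In dimension four the curvature is controlled by the metric alone.

\begin{theorem}\label{mt2}
Let $n\le4$, and let $\Lambda(t)$ be the least number such that $g(0)\le\Lambda(t)g(s)$ for all $s\in[0,t]$. There is a constant $C$, depending on the solution but not on $t$, such that
$$Q(t)\le C\Lambda(t)^C\quad\text{for all }t\in[0,T).$$
In particular, if $g(t)\ge c\,g(0)$ on $[0,T)$ for some $c>0$, the solution extends past $T$.
\end{theorem}

Curvature bounds of this kind are known when the distortion is close to $1$ \cite{Sim1} and in the K\"ahler case \cite{SW}. The two theorems give the following criteria, where $L$ is as in Theorem \ref{mt1}.

\begin{theorem}\label{mt3}
{\bf a)} A point $x$ is regular if
$$\int_{T/2}^T\frac{E(x,t)}{\ln(2+Q(x,t))}\,dt<\infty.$$
{\bf b)} The solution extends past $T$ if
$$\lim_{t_0\to T}\ \sup_{x\in M}\int_{t_0}^T\frac{E(x,t)}{\ln(2+Q(t))}\,dt=0.$$
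{\bf c)} If $n\le4$, then {\bf b)} holds with $|\Rc|(x,t)$ in place of $E(x,t)$.
\end{theorem}

Condition (\ref{CT}) implies the hypotheses of both b) and c), so the theorem of Cao and Tran is a special case. The shrinking sphere shows that the logarithm cannot be raised to a power $p>1$. The examples announced in \cite{OA2} show that the second term of $E$ cannot be dropped in high dimensions. We do not know whether Theorem \ref{mt2} holds for $n\ge5$.

The method also gives an estimate that involves only the scalar curvature at $x$. It localizes Wang's lower bound \cite{W2} for the product of the scalar and full curvatures.

\begin{theorem}\label{mt4}
There is $C=C(n,T,k,Y)$ such that for all $x\in M$ and $T/2\le t_1\le t_2<T$,
$$r(x,t_1)\le Cr(x,t_2)+C\int_{t_1}^{t_2}\sqrt{\RR(x,t)+k}\,dt.$$
\end{theorem}

Section 2 contains two local mean value inequalities. Section 3 identifies the blow-up limits that are flat near the base point. In Section 4 we prove Theorems \ref{mt1} and \ref{mt4} and parts a) and b) of Theorem \ref{mt3}. Section 5 treats dimension four.

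\section{Local Mean Value Inequalities}

In this section we bound the Ricci tensor near a worldline by the integrands of Theorems \ref{mt1} and \ref{mt4}. In Sections 2--4, constants depend only on $n,T,k,Y,A$ unless we say otherwise.

Let $K(x,t;y,s)$ be the heat kernel. With $\tau=t-s$, write
$$d\nu_{x,t;s}=K(x,t;\cdot,s)\,d\mu_s=(4\pi\tau)^{-n/2}e^{-f}d\mu_s.$$
The pointed Nash entropy $\cN_{x,t}(\tau)=\int f\,d\nu_{x,t;s}-n/2$ is nonincreasing in $\tau$ and lies in $[-Y,0]$ \cite[Section 5]{Bam1}. We will use Perelman's bound \cite[Section 9]{Per}
\begin{equation}\label{lower}
K(x,t;x,t-\tau)\ge(4\pi\tau)^{-n/2}\exp\Big(-\frac1{2\sqrt\tau}\int_0^\tau\sqrt s\,\RR(x,t-s)\,ds\Big)
\end{equation}
and the volume bound \cite[Theorem 8.1]{Bam1}
\begin{equation}\label{vol}
\Vol\,B_t(x,\rho)\le C\rho^n\qquad(\rho\le1,\ t\ge T/2).
\end{equation}
Since $(\partial_t-\Delta)\RR=2|\Rc|^2$, we have $\RR+k\ge0$ and
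\begin{equation}\label{duhamel}
\RR(x,t)+k=\int_M(\RR+k)\,d\nu_{x,t;s}+2\int_s^t\!\int_M|\Rc|^2\,d\nu_{x,t;u}\,du.
\end{equation}

The function $r$ is continuous, and $1$-Lipschitz on each time slice. The next lemma combines Perelman's noncollapsing theorem, pseudolocality \cite{Per,Lu} and backward pseudolocality \cite[Theorem 2.47]{Bam3}.

\begin{lemma}\label{pseudo}
There is $\sigma\in(0,1)$, with $\sigma^2\le T/4$, such that the following holds. Let $t\ge T/2$ and $0<\lambda\le r(x,t)$. Then the injectivity radius of $g(t)$ at $x$ is at least $\sigma\lambda$, and for all $s\in[0,T)$ with $|s-t|\le\sigma^2\lambda^2$,
$$|\Rm|(\cdot,s)\le(\sigma\lambda)^{-2}\text{ on }B_t(x,\sigma\lambda),\qquad r(x,s)\ge\sigma\lambda.$$
\end{lemma}

In particular, at a singular point,
\begin{equation}\label{typeI}
\sigma^2r(x,t)^2\le T-t\qquad(t\ge T/2).
\end{equation}
Fix $\theta\in(0,\sigma^2/2)$ so small that, in Lemma \ref{pseudo}, $\frac12g(t)\le g(s)\le2g(t)$ on $B_t(x,\sigma\lambda)$ whenever $|s-t|\le\theta\lambda^2$. The second inequality below is a one-point form of estimates in \cite{W2,BZ}.

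\begin{lemma}\label{mvi}
Let $t\ge T/2$, $\ell\ge1$ and $t+\theta\lambda^2<T$. Suppose that $y$ is joined to $x$ by a path of $g(t)$-length at most $\ell\lambda$ along which $r(\cdot,t)\ge\lambda$. Then
\begin{equation}\label{kernel}
K(x,s';z,s)\ge c(\ell)\lambda^{-n}>0
\end{equation}
for $z\in B_t(y,\sigma\lambda/4)$, $s\in[t-\theta\lambda^2,t]$ and $s'\in[t+\theta\lambda^2/2,t+\theta\lambda^2]$. Moreover,
\begin{equation}\label{mvieq}
\sum_{j=0}^2\lambda^j|\nabla^j\Rc|(y,t)\le\frac{C(\ell)}{\lambda^2}\int_{t-\theta\lambda^2}^{t+\theta\lambda^2}e(s)\,ds,
\end{equation}
where $e$ is either of the functions
\begin{align*}
e_1(s)&=\RR_+(x,s)+k+\lambda^{-n}\int_{B_s(x,4\ell\lambda)}(|\Rc|-A\RR_+)_+\,d\mu_s,\\
e_2(s)&=\lambda^{-1}\sqrt{\RR(x,s)+k}.
\end{align*}
\end{lemma}

\begin{proof}
Rescale so that $\lambda=1$, and put $B=B_t(y,\sigma/4)$. By Lemma \ref{pseudo} and Shi's estimates, the flow has bounded geometry of all orders on the $\sigma/2$-neighborhood of the path during $[t-\theta,t+\theta]$. By (\ref{lower}), $K(z,s+\theta/4;z,s)\ge c$. Apply the local parabolic Harnack inequality to $K(\cdot,\cdot;z,s)$ along a chain of at most $C(\ell)$ cylinders, going from $z$ to $y$ and then along the path to $x$. This gives (\ref{kernel}).

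From (\ref{duhamel}) and (\ref{kernel}) we get, for each $s'\in[t+\theta/2,t+\theta]$,
\begin{equation}\label{two}
\int_{t-\theta}^t\int_B\big(\RR+k+|\Rc|^2\big)\,d\mu_s\,ds\le C(\ell)\big(\RR(x,s')+k\big).
\end{equation}
The Ricci tensor solves the linear system $\partial_t\Rc=\Delta_L\Rc$, whose coefficients are controlled on $B\times[t-\theta,t]$. Interior estimates give
$$\sum_{j=0}^2|\nabla^j\Rc|(y,t)\le C\int_{t-\theta}^t\int_B|\Rc|\,d\mu_s\,ds.$$
For $e_1$, use $|\Rc|\le A(\RR+k)+(|\Rc|-A\RR_+)_+$, the inclusion $B\subset B_s(x,4\ell)$ and (\ref{two}). For $e_2$, use the Cauchy--Schwarz inequality and (\ref{two}). In both cases, averaging over $s'$ yields (\ref{mvieq}).
\end{proof}

\section{Flat Limits}

We first collect what we need from Bamler's theory. Theorem numbers refer to the arXiv versions.

\begin{theorem}[Bamler]\label{bamler}
Let $(M_i^n,g_i(t))$, $-T_i\le t\le t_*$, be Ricci flows on closed manifolds, with $T_i\to\infty$ and $\cN_{x_i,t_*}\ge-Y$. A subsequence, based at $(x_i,t_*)$, $\mathbb F$-converges to a metric flow $\cX$ with the following properties.

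{\bf a)} The regular part $\cR$ is a smooth Ricci flow spacetime. For $t<t_*$, the slice $\cX_t$ is the completion of the connected Riemannian manifold $\cR_t$. There are time-preserving embeddings $\psi_i$ of an exhaustion of $\cR$ into the given flows, under which the metrics, the vector fields $\partial_t$ and the kernels $K(x_i,t_*;\cdot,\cdot)$ converge smoothly. The limit kernel is a positive probability density on each $\cR_t$. Bounded solutions of the heat equation on $\cR$, continuous at their initial time, are restrictions of the heat flows of $\cX$ with the same initial data.

{\bf b)} The Nash entropy passes to the limit. For $p\in\cX$, the function $\cN_p$ is nonincreasing, and $\cN_p(\infty)\ge-Y$ does not depend on $p$. For $p\in\cX_{<t_*}$, $\cN_p(0)$ is the entropy of any tangent flow at $p$, and $p\in\cR$ if $\cN_p(0)=0$.

{\bf c)} If $\Rc=0$ on $\cR$, then $\cX_{<t_*}$ is static. Its slices are locally compact, and their singular sets have Minkowski dimension at most $n-4$.

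{\bf d)} If $\cN_p$ is a constant $W$, the past of $p$ is self-similar. With $\tau$ the backward time from $p$ and $(4\pi\tau)^{-n/2}e^{-f}$ the kernel based at $p$,
$$\Rc+\nabla^2f=\frac g{2\tau},\qquad\tau(\RR+|\nabla f|^2)=f-W.$$
If $n=4$, this is a smooth orbifold shrinking soliton with isolated singularities, and either $\RR>0$ or it is a flat cone $\bR^4/\Gamma$.
\end{theorem}

For a) see \cite[Theorems 2.4, 2.5]{Bam3} and \cite[Section 9.4]{Bam2}. For b) see \cite[Theorems 2.10, 2.11]{Bam3} and \cite[Corollary 5.11]{Bam1}. Part c) is \cite[Theorem 2.16]{Bam3}. Part d) is \cite[Theorems 2.18, 2.46]{Bam3}, together with the change of base point in \cite[Theorem 6.40]{Bam2}.

The next lemma uses the familiar principle that generic triangles miss a set of codimension greater than two.

\begin{lemma}\label{develop}
Let $N^n$ be a connected flat manifold with locally compact completion $X$. Suppose that, in each bounded set, the points of $N$ within distance $\epsilon$ of $X\setminus N$ have volume $O(\epsilon^3)$. Then $X=\bR^n/\Gamma$ for a discrete group $\Gamma$ of isometries. The preimage $U$ of $N$ is open and dense, its length metric is the Euclidean distance, and $\Gamma$ acts freely on it.
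\end{lemma}

\begin{proof}
For an orthonormal frame $e$ of $N$, let $\exp_e:D_e\to N$ be the exponential map on its maximal domain $D_e\subset\bR^n$. This domain is open and star-shaped, and $\exp_e$ is a local isometry. For $v\in D_e$, let $\Phi_v(e)$ be the parallel transport of $e$ along the radial geodesic to $\exp_e(v)$. For fixed $v$, the map $\Phi_v$ is injective and preserves the natural measure on the frame bundle, where it is defined.

Fix a triangle $\Delta=\{av+bw:a,b\ge0,\ a+b\le1\}$. We claim that $\Delta\subset D_e$ for almost every $e$. If $\Delta\not\subset D_e$, let $s\le1$ be the least number such that $s\Delta$ contains a point $u\notin D_e$. The map $\exp_e$ is $1$-Lipschitz on the convex set $\bigcup_{s'<s}s'\Delta$, and its limit at $u$ lies in $X\setminus N$. For each integer $m\ge1$, this convex set contains a point $u'=(jv+j'w)/m$, with integers $0\le j,j'\le m$, such that $|u-u'|\le C/m$. So $\Phi_{u'}(e)$ lies over the $C/m$-neighborhood of $X\setminus N$. Hence the exceptional frames over a bounded set have measure $O(m^2\cdot m^{-3})$, and the claim follows.

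Choose $e$ so that $D_e$ contains all such triangles with $v,w\in\mathbb Q^n$. Then $\exp_e$ is $1$-Lipschitz on $\mathbb Q^n$, so it extends to a $1$-Lipschitz map $\pi:\bR^n\to X$. Put $U=\pi^{-1}(N)\supset D_e$. The map $\pi$ sends segments with rational endpoints to geodesics of the same length. In a small flat ball these geodesics are minimizing, so $\pi:U\to N$ is a local isometry.

A partial lift of a path of finite length in $N$ has a limit in $\bR^n$, and this limit lies in $U$ by continuity of $\pi$. Thus paths lift, and $\pi:U\to N$ is a covering. The set $U$ is connected, because $D_e$ is connected and dense. It is simply connected, because any loop is homotopic to a polygon with rational vertices, and the cone from $0$ over this polygon lies in $D_e$. So $N=U/\Gamma$, where the deck group $\Gamma$ extends to a discrete group of Euclidean isometries. Since $U$ contains all rational segments, its length metric is the Euclidean distance. Taking completions gives $X=\bR^n/\Gamma$.
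\end{proof}

By a \emph{blow-up sequence} we mean the following. Take flows with the same $n,T,k,Y$, and points $(x_i,t_i)$ with $t_i\ge T/2$ and $r(x_i,t_i)\to0$. Translate time and rescale parabolically so that $t_i=0$ and $r(x_i,0)=1$. The function $r$ and the constant $k$ are rescaled along with the flow; in particular the rescaled $k$ tends to zero.

\begin{proposition}\label{flat}
Suppose that a blow-up sequence is defined at time $\theta$, that $\RR(x_i,\theta)\to0$, and that $\sup_{B_0(x_i,c)}|\Rm|(\cdot,0)\to0$ for some $c>0$. Then there is a group $\Gamma$ of Euclidean isometries, with $|\Gamma|\le e^Y$, such that the following holds along a subsequence.

Let $S$ be the set of points with nontrivial stabilizer. There are local diffeomorphisms $\phi_i$ into $M_i$, defined on invariant open sets exhausting $\bR^n\setminus S$, whose fibers are the $\Gamma$-orbits. They satisfy $\phi_i(0)=x_i$, $\phi_i^*g_i(0)\to g_{\bR^n}$ in $C^\infty_{\rm loc}$, and
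\begin{equation}\label{rconv}
r(\phi_i(z),0)\to d(z,S)\quad\text{locally uniformly on }\bR^n\setminus S.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $c\le\sigma/10$. Apply Theorem \ref{bamler} with $t_*=\theta$. By (\ref{duhamel}), $\Rc=0$ on $\cR$, so the limit is static.

By (\ref{kernel}), the measure $\nu_{x_i,\theta;0}(B_0(x_i,c))$ is bounded below by some $c'>0$. Choose a compact set $Z\subset\cR_0$ of limit measure greater than $1-c'/2$. For large $i$, the set $\psi_i(Z)\cap B_0(x_i,c)$ has measure at least $c'/3$. Hence $\Rm$ vanishes on a subset of $\cR_0$ of positive measure. Ricci-flat metrics are real analytic and $\cR_0$ is connected, so $\cR_0$ is flat.

The bound (\ref{vol}) passes to $\cR_0$. Together with Theorem \ref{bamler} c), it gives the volume hypothesis of Lemma \ref{develop}. Thus $\cX_0=\bR^n/\Gamma$ and $\cR_0=U/\Gamma$. Let $\pi$ be the quotient map.

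Bounded $\Gamma$-invariant solutions of the Euclidean heat equation descend to $\cR$. By Theorem \ref{bamler} a), the conjugate heat kernel measures of $\cX$ are therefore the images of Euclidean Gaussians. With $G(\xi)=(4\pi)^{-n/2}e^{-|\xi|^2/4}$, this gives
$$\cN_{\pi(z)}(\tau)=-\int_{\bR^n}G(\xi)\ln\Big(\sum_{\gamma\in\Gamma}\frac{G(\xi+(z-\gamma z)/\sqrt\tau)}{G(\xi)}\Big)d\xi.$$
The logarithm is nonnegative. Letting $\tau\to\infty$ and using Fatou's lemma, we get $\ln|\Gamma|\le Y$. Letting $\tau\to0$ and using dominated convergence, we get $\cN_{\pi(z)}(0)=0$ for $z\notin S$. So $U=\bR^n\setminus S$ by Theorem \ref{bamler} b). Set $\phi_i=\psi_i\circ\pi$.

Next we prove (\ref{rconv}). Let $z\in U$ and $d=d(z,S)$. Smooth convergence on compact subsets of $B(z,d)$ gives $\liminf r(\phi_i(z),0)\ge d$. Suppose that $d<\infty$ and that $r(\phi_i(z),0)\ge d+\eta$ along a subsequence, with $\eta>0$. Let $p\in S$ be nearest to $z$, and let $\gamma\ne1$ fix $p$. Take $z'$ on the segment $zp$ at distance $\epsilon$ from $p$, and join it to $\gamma z'$ by a path in $U$ of length at most $3\epsilon$. The image of this path is a loop of length at most $4\epsilon$, based at a point where $r\ge\eta/2$. By Lemma \ref{pseudo}, its holonomy is within $C(\eta)\epsilon^2$ of the identity when $\epsilon$ is small. But as $i\to\infty$ the holonomy tends to the linear part of $\gamma^{\pm1}$, which is not the identity. This is a contradiction for small $\epsilon$. The convergence is locally uniform because $r$ is $1$-Lipschitz.

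Finally, $x_i$ lies within distance $c$ of a point of $\psi_i(Z)$, and $r\ge1-c$ at that point. By (\ref{rconv}), $x_i=\phi_i(w_i)$ with $w_i$ in a compact subset of $U$. Pass to a subsequence with $w_i\to w$. After composing $\phi_i$ with equivariant diffeomorphisms tending to the identity and moving the origin to $w$, we have $\phi_i(0)=x_i$.
\end{proof}

\section{Worldline Approach}

In \cite{W2} and \cite[Section 3]{CT}, each doubling of $Q(t)$ is shown to cost a definite amount of $\int P\,dt$. Here we prove the corresponding statement along one worldline.

Let $c$ be a loop with a frame at its base point. Transport the frame in parallel along $c$ and integrate the components of $c'$ in it. The resulting curve in $\bR^n$ is the \emph{development} of $c$. Its endpoint and the parallel transport around $c$ determine an affine map, the \emph{affine holonomy}. We use the convention that, in $(\bR^n\setminus S)/\Gamma$, the image of a path from $0$ to $\gamma0$ has affine holonomy $\gamma$. Both objects come from linear differential equations. They therefore depend continuously on the frame and on the connection along $c$, uniformly for loops of bounded length.

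\begin{proposition}\label{cost}
There are $L\ge2$ and $\delta>0$ with the following property. Suppose that $T/2\le a<b<T$, that $\rho=r(x,a)\le1/L$, that $r(x,b)=\rho/L$, and that $\rho/L\le r(x,\cdot)\le\rho$ on $[a,b]$. Then
$$\int_a^b(E(x,t)+k)\,dt\ge\delta\qquad\text{and}\qquad\int_a^b\sqrt{\RR(x,t)+k}\,dt\ge\delta\rho.$$
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $(M_i,g_i,x_i,a_i,b_i)$ with $L=i$ and $\delta=i^{-3n}$. We may assume that the same inequality fails for all $i$.

Call a sequence of times $t_i\in(a_i,b_i)$, indexed by any subsequence, \emph{admissible} if
$$\frac{r(x_i,a_i)}{r(x_i,t_i)}\to\infty,\qquad\frac{r(x_i,b_i)}{r(x_i,t_i)}\to0,\qquad\inf_i\min_{t\in[a_i,t_i]}\frac{r(x_i,t)}{r(x_i,t_i)}>0.$$
For example, let $t_i$ be the first time after $a_i$ at which $r(x_i,\cdot)=r(x_i,a_i)/\sqrt i$. Given an admissible sequence, pass to the associated blow-up sequence, keeping the names $a_i$ and $b_i$. Then $r(x_i,\cdot)\le i$ on $[a_i,b_i]$. By Lemma \ref{pseudo}, $a_i\to-\infty$, and $b_i>\sigma^2$ for large $i$.

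\medskip
{\bf Step 1: the geometry near $x_i$ hardly changes.} Fix $\lambda\in(0,1]$ and $\ell\ge1$. Let $J_i\subset[a_i+1,b_i]$ be intervals on which $r(x_i,\cdot)\ge\lambda$. Let $\Omega_i(t)$ be the set of points joined to $x_i$ by a path of $g_i(t)$-length at most $\ell\lambda$ along which $r(\cdot,t)\ge\lambda$. We claim that
\begin{equation}\label{freeze}
\int_{J_i}\sup_{\Omega_i(t)}\big(|\Rc|+|\nabla\Rc|+|\nabla^2\Rc|\big)\,dt\to0.
\end{equation}
Let $J_i'$ be the $\theta\lambda^2$-neighborhood of $J_i$. By Lemma \ref{pseudo} and $r(x_i,b_i)\to0$, for large $i$ we have $J_i'\subset[a_i,b_i]$ and $r(x_i,\cdot)\ge\sigma\lambda$ on $J_i'$. For $s\in J_i'$, the ball $B_s(x_i,i\,r(x_i,s))$ then contains $B_s(x_i,4\ell\lambda)$. Its radius before rescaling was at most $1$, so (\ref{vol}) bounds its volume by $Ci^{2n}$.

If the first inequality of the proposition fails, it follows that $\int_{J_i'}e_1\le C\lambda^{-n}i^{2n}i^{-3n}$. If the second fails, then $\int_{J_i'}e_2\le\lambda^{-1}i^{1-3n}$. Integrating (\ref{mvieq}) over $J_i$ proves (\ref{freeze}).

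\medskip
{\bf Step 2: Proposition \ref{flat} applies.} By admissibility and Lemma \ref{pseudo}, there is $\lambda>0$ with $r(x_i,\cdot)\ge2\lambda$ on $J_i=[a_i+1,\theta]$. Then $\Omega_i(t)\supset B_t(x_i,\lambda)$. By (\ref{freeze}) and continuity, the fixed set $B_{a_i+1}(x_i,\lambda/2)$ stays inside $B_t(x_i,\lambda)$ for $t\in J_i$, and the metric on it changes by a factor $1+o(1)$.

At time $a_i+1$ the curvature on this set tends to zero, since $r(x_i,a_i+1)\ge\sigma r(x_i,a_i)\to\infty$. The variation formula for curvature gives
$$\big|\partial_t|\Rm|\big|\le C(n)\big(|\nabla^2\Rc|+|\Rc||\Rm|\big).$$
By (\ref{freeze}) and Gronwall's inequality, the curvature on this set tends to zero uniformly over $J_i$. So Proposition \ref{flat} applies to every admissible sequence.

\medskip
{\bf Step 3: the singular set cannot move.} All groups obtained in Step 2 have order at most $e^Y$. Choose an admissible sequence, with limit data $(\Gamma,S,\phi_i)$, for which $|\Gamma|$ is as large as possible. For each $\gamma\in\Gamma$ choose a smooth path $\alpha_\gamma$ in $\bR^n\setminus S$ from $0$ to $\gamma0$. Then $c_{i,\gamma}=\phi_i\circ\alpha_\gamma$ is a loop at $x_i$.

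Let $t_i'>0$ be the first time at which
\begin{equation}\label{stop}
r(y,t_i')/r(y,0)\in\{1/2,\,2\}\quad\text{for some point $y$ on one of these loops.}
\end{equation}
Such a time exists in $(0,b_i)$ because $r(x_i,b_i)\to0$. By (\ref{rconv}), there is $\lambda>0$ such that $r\ge\lambda$ along the loops during $[0,t_i']$. Choose $\ell$ so that their initial lengths are less than $\ell\lambda/2$. By (\ref{freeze}) and continuity, their lengths stay below $\ell\lambda$, and they remain in $\Omega_i(t)$. The time derivative of the connection is bounded by $C|\nabla\Rc|$. Hence, along the loops, the metrics and the connections at times $0$ and $t_i'$ differ by $o(1)$.

The sequence $t_i'$ is again admissible. Apply Step 2 to it and undo the additional rescaling, whose factor lies in a compact interval. Along a subsequence we obtain data $(\Gamma',S',\phi_i')$ for $g_i(t_i')$. After an orthogonal change of coordinates, $(d\phi_i')_0^{-1}(d\phi_i)_0\to I$.

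Each loop $c_{i,\gamma}$ lifts under $\phi_i'$ to a path $\alpha_{i,\gamma}'$ starting at $0$. Indeed, the length bound and (\ref{rconv}) at time $t_i'$ keep the lift in the interior of the compact set $\{|z|\le2\ell\lambda,\ d(z,S')\ge\lambda/2\}$. The lift ends at $\gamma'0$ for some $\gamma'\in\Gamma'$, and we may assume that $\gamma'$ does not depend on $i$.

At time $0$, in the frame $(d\phi_i)_0$, the loop has development $\alpha_\gamma+o(1)$ and affine holonomy $\gamma+o(1)$. At time $t_i'$, in the frame $(d\phi_i')_0$, it has development $\alpha'_{i,\gamma}+o(1)$ and affine holonomy $\gamma'+o(1)$. The frames and the connections differ by $o(1)$. Therefore $\gamma=\gamma'$, and $\alpha'_{i,\gamma}\to\alpha_\gamma$ uniformly.

Thus $\Gamma\subset\Gamma'$. By maximality $\Gamma=\Gamma'$, so $S=S'$. Now (\ref{rconv}) shows that $r(c_{i,\gamma}(u),0)$ and $r(c_{i,\gamma}(u),t_i')$ both tend to $d(\alpha_\gamma(u),S)$, uniformly in $u$. This contradicts (\ref{stop}).
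\end{proof}

The estimates along a worldline now follow by counting scales.

\begin{proof}({\bf Theorems \ref{mt1} and \ref{mt4}})
Put $\rho_j=L^{-j}r(x,t_1)$. If $r(x,t_2)>\rho_2$, both statements are immediate. Otherwise choose $m\ge2$ with $\rho_{m+1}<r(x,t_2)\le\rho_m$. For $1\le j<m$, let $b_j$ be the first time after $t_1$ at which $r(x,\cdot)=\rho_{j+1}$. Let $a_j$ be the last time before $b_j$ at which $r(x,\cdot)=\rho_j$. The intervals $(a_j,b_j)\subset[t_1,t_2]$ are disjoint, and Proposition \ref{cost} applies to each. Hence
$$(m-1)\delta\le kT+\int_{t_1}^{t_2}E(x,t)\,dt.$$
Since $\ln Q(x,t_2)\le\ln Q(x,t_1)+2(m+1)\ln L$, Theorem \ref{mt1} follows. For Theorem \ref{mt4}, take $A=0$ and use the second inequality of the proposition on $[a_1,b_1]$.
\end{proof}

We pass to logarithmic conditions in the manner of \cite{Le,He,CT}.

\begin{proof}({\bf Theorem \ref{mt3}, a) and b)})
By Theorem \ref{mt1}, for a suitable $C'>0$,
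$$\ln(2+Q(x,t))\le h(t):=C'+C\int_{T/2}^tE(x,s)\,ds.$$
So $(\ln h)'\le CE(x,t)/\ln(2+Q(x,t))$. Under the hypothesis of a), $h$ is bounded, and hence so is $Q(x,\cdot)$. By (\ref{typeI}), $x$ is regular.

For b), suppose that the solution does not extend. Choose $t_j\to T$ and $x_j$ with $|\Rm|(x_j,t_j)=\max_{[0,t_j]}Q\to\infty$. For fixed $t_0\ge T/2$, Theorem \ref{mt1} gives
$$\ln Q(t_j)\le C(t_0)+C\ln(2+Q(t_j))\sup_{x\in M}\int_{t_0}^T\frac{E(x,t)}{\ln(2+Q(t))}\,dt.$$
Divide by $\ln Q(t_j)$ and let $j\to\infty$. The supremum is then at least $1/C$ for every $t_0$, contrary to the hypothesis.
\end{proof}

Under a pinching condition, the curvature at a point is bounded in terms of the volume element at the same point.

\begin{corollary}
Suppose that $|\Rc|\le A(\RR_++1)$ on $M\times[0,T)$. Then, with $C$ depending on the solution,
$$|\Rm|(x,t)\le Q(x,t)\le C\Big(\frac{d\mu_0}{d\mu_t}(x)\Big)^C.$$
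Moreover, $x$ is singular if and only if $(d\mu_t/d\mu_0)(x)\to0$ as $t\to T$.
\end{corollary}

\begin{proof}
Here $E\le\RR+k+A$, and $\int_0^t\RR(x,s)\,ds=\ln(d\mu_0/d\mu_t)(x)$. Theorem \ref{mt1} gives the estimate. At a singular point $Q(x,t)\to\infty$ by (\ref{typeI}), while at a regular point $\RR(x,\cdot)$ is bounded.
\end{proof}

\begin{remark}
The pinching condition holds if the Ricci curvature is bounded below. It also holds for flows with nonnegative isotropic curvature and positive scalar curvature \cite[Section 4]{CT}, and for $n=3$ by the Hamilton--Ivey estimate. For related volume estimates along worldlines in dimension three, see \cite{KL}.
\end{remark}

\begin{remark}
Let $x$ be singular. Theorem \ref{mt1} and (\ref{typeI}) give $\limsup_{t\to T}(T-t)E(x,t)\ge1/C$. Theorem \ref{mt4} gives
$$r(x,t)\le C\int_t^T\sqrt{\RR(x,s)+k}\,ds.$$
So if the scalar curvature stays bounded at the single point $x$, then $Q(x,t)\ge c(T-t)^{-2}$ for all $t\ge T/2$.
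\end{remark}

\section{Metric Distortion in Dimension Four}

The idea of this section is the following. If the curvature is much larger than every power of the distortion, the flow is nearly self-similar over a very long range of scales. A nonflat soliton would shrink the volume element too fast over that range. A flat cone would produce topology that cannot fit in a coordinate ball of $g(0)$.

Let $\Gamma_8$ be the quaternion group of order eight. We start with a known obstruction, used in \cite{AES,YZ} to rule out bubbling.

\begin{lemma}\label{top}
{\bf a)} If a spherical space form $S^3/\Gamma$ embeds smoothly in $\bR^4$, then $\Gamma$ is trivial or $\Gamma=\Gamma_8$.

{\bf b)} Let $N^4$ be complete and Ricci-flat with Euclidean volume growth. If every precompact open subset of $N$ embeds smoothly in $\bR^4$, then $N$ is flat.
\end{lemma}

\begin{proof}
Part a) is due to J. Crisp and J. Hillman \cite{CH}; see \cite[Theorem 3.1]{AES}. For b), $N$ is asymptotically locally Euclidean, with end modeled on some $\bR^4/\Gamma$ \cite{CN,BKN}. If $N$ is not flat, then $\Gamma\ne1$ by volume comparison, so $\Gamma=\Gamma_8$. The core of $N$ is a domain in $S^4$ bounded by a rational homology sphere. By the Mayer--Vietoris sequence it is a rational homology ball, so $\chi(N)=1$ and $\operatorname{sign}(N)=0$. The Gauss--Bonnet and signature formulas give \cite{Nak}
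$$2\big(\chi(N)-|\Gamma|^{-1}\big)\ge3\big|\operatorname{sign}(N)+\eta(S^3/\Gamma)\big|.$$
Since $|\eta(S^3/\Gamma_8)|=3/4$, this reads $7/4\ge9/4$, which is false.
\end{proof}

\begin{lemma}\label{gap}
There is $a_0>0$ with the following property. Let $(N^4,g,f)$ be complete, connected and smooth, with
$$\Rc+\nabla^2f=\tfrac12g,\qquad\RR+|\nabla f|^2=f+\ln8.$$
Suppose that $d\nu=(4\pi)^{-2}e^{-f}d\mu$ has mass one, and that every precompact open subset of $N$ embeds smoothly in $\bR^4$. Then $\int_N\min\{\RR,1\}\,d\nu\ge a_0$.
\end{lemma}

\begin{proof}
Suppose that the integrals tend to zero along a sequence $N_j$, and let $p_j$ be a minimum point of $f_j$. These solitons all have entropy $-\ln8$ and $\RR\ge0$. By \cite[Section 2]{HM}, on each ball $B(p_j,D)$ the functions $f_j$ and $|\nabla f_j|$ are bounded, and balls of radius $\rho\le1$ have volume at least $\kappa\rho^4$. The constants depend only on $D$.

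If the curvature were unbounded on these balls for some $D$, point selection and rescaling would give a complete nonflat smooth limit with Euclidean volume growth. The rescaled gradients $|\nabla f_j|$ tend to zero, so this limit would be Ricci-flat. It would also inherit the embedding property, contradicting Lemma \ref{top} b).

So a subsequence converges smoothly to a complete soliton with $\RR=0$ and, by Fatou's lemma, mass at most one. The identity $\Delta\RR-\langle\nabla f,\nabla\RR\rangle=\RR-2|\Rc|^2$ gives $\Rc=0$, and hence $\nabla^2f=g/2$. The limit is therefore $\bR^4$ with $f=|z|^2/4-\ln8$. This has mass $8$, a contradiction.
\end{proof}

We need three more facts. The first is $\epsilon$-regularity \cite[Theorem 10.2]{Bam1}: there is $\epsilon_0>0$ such that
\begin{equation}\label{epsreg}
\cN_{x,t}(\tau)\ge-\epsilon_0\quad\Longrightarrow\quad\tau|\Rm|(x,t)\le\epsilon_0^{-2}.
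\end{equation}
Second, for $0<\tau\le t$ there is a point $z$ such that, with $d=d_{g(t-\tau)}$,
\begin{equation}\label{center}
\int_Md(z,\cdot)^2\,d\nu_{x,t;t-\tau}\le C\tau,\qquad K(x,t;y,t-\tau)\le C\tau^{-2}e^{-d(z,y)^2/(9\tau)}
\end{equation}
for all $y$ \cite[Proposition 3.12, Theorem 7.2]{Bam1}. Third, a solution $0<u\le1$ of the heat equation that has existed for time $\tau$ satisfies \cite{QZ}
\begin{equation}\label{grad}
\big|\nabla\sqrt{\ln(1/u)}\big|\le\frac1{2\sqrt\tau}.
\end{equation}
The continuity argument in Step 3 below, and the use of heat kernel mass to match necks in Step 4, are adapted from \cite{BCDMZ}.

\begin{proof}({\bf Theorem \ref{mt2}})
Taking a product with a flat torus, we may assume $n=4$. If the theorem fails, there are $t_i\to T$ and $x_i\in M$ such that, with $\Lambda_i=i\Lambda(t_i)$,
$$|\Rm|(x_i,t_i)\ge\Lambda_i^{i^2+3}.$$
For $s\le t_i$, the four eigenvalues of $g(s)$ relative to $g(0)$ are at least $\Lambda_i^{-1}$. Their product is at most $e^{2kT}$, because $\RR\ge-k$. So for large $i$ and $s\le t_i$,
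\begin{equation}\label{dist}
\Lambda_i^{-1}g(0)\le g(s)\le\Lambda_i^4g(0),\qquad\int_0^{t_i}(\RR(x_i,t)+k)\,dt\le3\ln\Lambda_i.
\end{equation}

\medskip
{\bf Step 1: a long self-similar range.} By (\ref{epsreg}), $\cN_{x_i,t_i}$ takes values in $[-Y,-\epsilon_0]$ on $[\Lambda_i^{-i^2-2},\Lambda_i^{-2}]$ for large $i$. Divide this range into $i$ intervals whose endpoints have ratio $\Lambda_i^i$. On one of them the entropy varies by at most $Y/i$. Shorten that interval by a factor $\Lambda_i$ at each end to obtain
$$I_i=[\alpha_i,\beta_i],\qquad\beta_i/\alpha_i=\Lambda_i^{i-2},\qquad\beta_i\le\Lambda_i^{-3}.$$
Along a subsequence, the entropy converges uniformly on $[\alpha_i/\Lambda_i,\beta_i\Lambda_i]$ to a constant $W\le-\epsilon_0$.

By a \emph{model} we mean a subsequential limit of the flows $\tau_i^{-1}g(t_i+\tau_it)$, based at $(x_i,0)$, where $\tau_i\in I_i$. By Theorem \ref{bamler}, every model is an orbifold shrinking soliton of entropy $W$. Let $X$ be its slice at time $-1$.

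A connected precompact open subset of the regular part of $X$ embeds in $M$ with $g(0)$-diameter $O(\sqrt{\Lambda_i\beta_i})$, which tends to zero. So it embeds in $\bR^4$. By Lemma \ref{top} a), every orbifold point of $X$ has group $\Gamma_8$.

Define the continuous functions
$$a_i(\tau)=\int_M\min\{\tau(\RR+k),1\}\,d\nu_{x_i,t_i;t_i-\tau}.$$
By Theorem \ref{bamler} a), $a_i(\tau_i)$ tends to $a(X)=\int_X\min\{\RR,1\}\,d\nu$, where $\nu$ is the limit measure. This number vanishes exactly when $X$ is a flat cone.

\medskip
{\bf Step 2: $\liminf_i\min_{I_i}a_i=0$.} Suppose instead that $a_i\ge2c>0$ on $I_i$ for all large $i$. Put
$$w(\tau)=\RR(x_i,t_i-\tau)+k,\qquad l(\tau)=\frac1{2\sqrt\tau}\int_0^\tau\sqrt s\,w(s)\,ds.$$
We claim that, for some $c'>0$ independent of $i$,
\begin{equation}\label{claim}
l(\tau)+\tau w(\tau)\ge c'\quad\text{whenever }2\tau\in I_i.
\end{equation}
We may assume $l(\tau)\le1$. Take $z$ and $d$ as in (\ref{center}) for $(x_i,t_i)$. Comparing (\ref{center}) with (\ref{lower}) gives $d(z,x_i)\le C\sqrt\tau$.

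Let $u$ solve the heat equation with $u=\min\{2\tau(\RR+k),1\}$ at time $t_i-2\tau$. At later times $0<u\le\min\{2\tau(\RR+k),1\}$, by the maximum principle. Also
$$\int_Mu\,d\nu_{x_i,t_i;t_i-\tau}=u(x_i,t_i)=a_i(2\tau)\ge2c.$$
So the set $\{u(\cdot,t_i-\tau)\ge c\}$ has measure at least $c$. By (\ref{center}) and Chebyshev's inequality, it contains a point within distance $C(c)\sqrt\tau$ of $z$, and hence of $x_i$. Then (\ref{grad}) bounds $u(x_i,t_i-\tau)$ below by a positive constant. Since $u(x_i,t_i-\tau)\le2\tau w(\tau)$, this proves (\ref{claim}).

By Fubini's theorem, $\int_0^{t_i}l(\tau)\,d\tau/\tau\le\int_0^{t_i}w$. Integrating (\ref{claim}) against $d\tau/\tau$ and using (\ref{dist}), we get
$$c'(i-2)\ln\Lambda_i\le6\ln\Lambda_i,$$
which is false for large $i$.

\medskip
{\bf Step 3: all models are flat.} Pass to a subsequence along which $\min_{I_i}a_i\to0$. Then some model is a flat cone. Since $W<0$, it is $\bR^4/\Gamma_8$, and $W=-\ln8$.

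Suppose that a model has an orbifold point $p$. The tangent flow at $p$ is $\bR^4/\Gamma_8$. So by Theorem \ref{bamler} b),
$$\cN_p(0)=-\ln8=W=\cN_p(\infty).$$
Thus $\cN_p$ is constant, and the past of $p$ is self-similar about $p$. It then coincides with its tangent flow, so the model is flat.

Hence every nonflat model is smooth, and satisfies $a(X)\ge a_0$ by Lemma \ref{gap}. If such a model existed, the intermediate value theorem would give $\tau_i\in I_i$ with $a_i(\tau_i)=a_0/2$ along a subsequence. The resulting model would have $0<a(X)<a_0$, which is impossible. So every model is the static cone $\bR^4/\Gamma_8$.

\medskip
{\bf Step 4: the long neck does not fit.} Define $F_i$ by
$$K(x_i,t_i;y,t_i-\tau)=8(4\pi\tau)^{-2}e^{-F_i(y,\tau)}.$$
On the cone, the corresponding function is $F=|z|^2/(4\tau)$. The annulus $\{1/2<F<4\}$ has mass $\frac32e^{-1/2}-5e^{-4}>0.8$.

By Step 3, every sequence $\tau_i\in I_i$ has a subsequence along which we have smooth convergence to the cone, on compact subsets of spacetime away from the vertex. Consequently, for large $i$ and all $\tau\in I_i$, the set $\{1/2<F_i(\cdot,\tau)<4\}$ has a component of $\nu_{x_i,t_i;t_i-\tau}$-measure greater than $1/2$. There can be only one such component. Let $\Sigma_\tau$ be its intersection with $\{F_i(\cdot,\tau)=1\}$. It corresponds to the cross-section $\{|z|=2\sqrt\tau\}$, so the same convergence gives, for large $i$:
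\begin{itemize}
\item[(i)] $\Sigma_\tau$ is diffeomorphic to $S^3/\Gamma_8$ and has $g(t_i-\tau)$-diameter at most $7\sqrt\tau$;
\item[(ii)] $\Sigma_\tau$ depends smoothly on $\tau$, and its normal speed in $g(t_i-\tau)$ lies between $1/(2\sqrt\tau)$ and $2/\sqrt\tau$;
\item[(iii)] the $g(t_i-\beta_i)$-distance from $\Sigma_{\beta_i}$ to $\Sigma_{\beta_i/4}$ is at least $\sqrt{\beta_i}/2$.
\end{itemize}

Fix a large $i$ and write $\alpha=\alpha_i$, $\beta=\beta_i$. By (i), (ii) and (\ref{dist}), the union of the $\Sigma_\tau$ has $g(0)$-diameter $O(\sqrt{\Lambda_i\beta})$. It therefore lies near the center of a geodesic ball of $g(0)$, of fixed radius, that is diffeomorphic to $\bR^4$. Let $D_\tau$ be the compact domain bounded by $\Sigma_\tau$ in this ball. By (ii), the family $D_\tau$ is strictly monotone, and the inclusions between its members are homotopy equivalences.

In particular, $\Sigma_{\beta/4}$ separates $\Sigma_\alpha$ from $\Sigma_\beta$. By (iii) and (\ref{dist}),
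$$d_{g(0)}(\Sigma_\alpha,\Sigma_\beta)\ge\tfrac12\Lambda_i^{-2}\sqrt\beta>8\sqrt{\Lambda_i\alpha},$$
where we used $\beta/\alpha=\Lambda_i^{i-2}$. Let $B$ be the $g(0)$-ball of radius $8\sqrt{\Lambda_i\alpha}$ about a point of $\Sigma_\alpha$. It is contractible and misses $\Sigma_\beta$. It contains $\Sigma_\alpha$ by (i), and so it contains $D_\alpha$. Thus $D_\beta\not\subset D_\alpha$, the family is increasing, and
$$D_\alpha\subset B\subset D_\beta.$$
The homotopy equivalence $D_\alpha\to D_\beta$ factors through $B$, so $D_\alpha$ is contractible. Its boundary must then be an integral homology sphere. But $H_1(S^3/\Gamma_8;\mathbb Z)=\mathbb Z_2\oplus\mathbb Z_2$. This contradiction proves the theorem.
\end{proof}

\begin{proof}({\bf Theorem \ref{mt3}, c)})
The flow equation gives $\ln\Lambda(t)\le2\sup_x\int_0^t|\Rc|(x,s)\,ds$. By Theorem \ref{mt2}, for $t\ge t_0$,
$$\ln Q(t)\le C(t_0)+C\sup_{x\in M}\int_{t_0}^t|\Rc|(x,s)\,ds,$$
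where the last constant does not depend on $t_0$. The rest is the same as in the proof of b).
\end{proof}

\end{document}
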